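\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\indsym}{\mathord{\ooalign{$\smile$\cr\hidewidth\raisebox{.4ex}{$\vert$}\hidewidth\cr}}}
\newcommand{\ind}[1][]{\mathrel{\indsym_{#1}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{Reconstruction of Hilbert spaces from algebraic closure}
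\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{continuous logic, strongly minimal set, Hilbert space, reconstruction}
\subjclass[2020]{03C66, 03C45, 03C35, 46C15}

\begin{abstract}
  We consider sorts of an $\aleph_0$-stable continuous theory in which algebraic closure satisfies exchange, and the non-algebraic type over any set is unique up to interalgebraicity.
  We prove that either such a sort has rank one, as in classical logic, or its generic type is a cover, with compact fibres, of a real, complex or quaternionic projective Hilbert space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An $\aleph_0$-categorical theory can be recovered, up to bi-interpretation, from a topological group \cite{AZ}.
Ben Yaacov \cite{BY22,BY23} showed that any complete theory $T$ in a countable language can be recovered from a topological groupoid.
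Classical and continuous theories need separate treatments in his work, and one would like to know what the continuous ones really add.
The question is sharpest at the bottom of the stability hierarchy.
A classical uncountably categorical theory is governed by a strongly minimal set \cite{BL}.
Morley's theorem survives in continuous logic \cite{BY05,SU11}, but this description does not: the theory of Hilbert spaces is categorical in every infinite density, and interprets no strongly minimal set \cite{Hanson}.

Hilbert spaces miss strong minimality in a rather specific way.
In a strongly minimal set there is exactly one non-algebraic type over any set $B$.
In a Hilbert space there are many, but by the Gram--Schmidt process each is interalgebraic with the type of a unit vector orthogonal to $B$.
Let us therefore call a sort \emph{algebraically minimal} if algebraic closure satisfies exchange on it, and its non-algebraic type over any set is unique up to interalgebraicity (Definition~\ref{dfn:Minimal}).
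This is strong minimality with equality weakened to interalgebraicity.
It mentions no linear structure and no compactness.

We prove that Hilbert spaces are all that this weakening lets in.
For an algebraically minimal sort of an $\aleph_0$-stable theory, exactly one of the following holds (Theorem~\ref{thm:Main}).
\begin{itemize}
\item The sort has rank one: forking is algebraic dependence.
\item The realisations of any non-algebraic strong type map, with compact fibres, onto the projective space of a Hilbert space over $\bR$, $\bC$ or $\bH$.
  The angle is definable, algebraic closure is closed span, independence is orthogonality, and the projective space carries no additional structure.
\end{itemize}
When the sort in question is the home sort, $\aleph_0$-stability is automatic.
If it is also a single strong type, then the theory is either strongly minimal or $\aleph_0$-categorical.

The main difficulty is to exclude hybrids, such as a group with small non-algebraic sets, as in a Hilbert space, whose generic elements behave as in a vector space over a discrete field.
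In such a structure one could make many independent copies of a single small perturbation and add them up, obtaining algebraic functions of one variable that are arbitrarily sensitive to their argument.
A Baire category argument would then place two independent elements in the algebraic closure of one, against exchange.
Most of the paper consists of carrying this out when no group is available.

\medskip

Section~\ref{sec:Width} collects the stability theory that we need, and algebraically minimal sorts are introduced in Section~\ref{sec:Minimal}.
In Section~\ref{sec:Equicontinuity} we show that all algebraic functions of a generic tuple share one continuity modulus.
We deduce in Section~\ref{sec:Trivial} that unless the rank is one, independence can be tested on pairs.
The Hilbert space is reconstructed in Section~\ref{sec:Hilbert}.
We do not prove that every inseparably categorical theory has an algebraically minimal sort; this and other problems are left for Section~\ref{sec:Questions}.

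\medskip

The closest earlier results each concern one side of the dichotomy.
Hanson \cite{Hanson} developed strongly minimal sets in continuous logic.
Shelah and Usvyatsov \cite{SU19}, proving a form of a conjecture of Henson, showed that an inseparable model of an inseparably categorical Banach theory is prime over a Morley sequence isometric to an orthonormal basis.
They need no minimality hypothesis, but they start from a Banach space and use Dvoretzky's theorem, whereas here the linear structure has to be produced.
The passage from a lattice to a Hilbert space is not ours: it is Sol\`er's theorem \cite{Soler}, in a form due to Mayet \cite{Mayet}.
We also borrow the descent used by Piron \cite{Piron} to prove Gleason's theorem.
The chains in Section~\ref{sec:Equicontinuity} are a version of von Neumann's alternating projections, in the spirit of the correspondence between algebraically closed sets and idempotents in \cite{BT}.

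\section{Widths and canonical bases}
\label{sec:Width}

Throughout, $T$ is a complete $\aleph_0$-stable theory in a countable continuous language, and $\fC$ is a monster model.
As in \cite{BY22}, \emph{sorts} are obtained from the basic ones by countable products, metric quotients and definable subsets.
Finite products carry the maximum distance.
Parameter sets may contain elements of any sort, $\acl$ is taken in all sorts, and a parameter set is \emph{closed} if it is algebraically closed.
All types are taken over $\acl(\emptyset)$ at least, and automorphisms fix $\acl(\emptyset)$.

We use the forking calculus of stable continuous theories freely, see \cite{BBHU,BU}.
In particular, types over closed sets are stationary, and by local character an element cannot fork at every step of an increasing chain of length $\omega_1$.
Types are uniformly definable.
Thus, listing the canonical parameters of the $\varphi$-definitions for a dense sequence of formulas $\varphi$, we may view the canonical base $\Cb(q)$ of a global type $q$ as a single element, in a sort that only depends on the sort of $q$.
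Convergence of canonical bases is uniform convergence of each $\varphi$-definition, so a limit of canonical bases is the canonical base of the limit type.
We write $\Cb(a/B)$ for the canonical base of the non-forking extension of $\tp(a/\acl B)$.

\begin{dfn}
  An \emph{independent copy} of $a$ over $B$ is a realisation $a'$ of $\tp(a/\acl B)$ such that $a' \ind[B] a$.
  The \emph{width} of $a$ over $B$ is $w(a/B) = d(a,a')$.
\end{dfn}

By stationarity, $\tp(aa'/\acl B)$ is symmetric and does not depend on the choice of $a'$.
The following are immediate, and will be used without further mention.
\begin{enumerate}
\item We have $w(a/B) = 0$ if and only if $a \in \acl B$.
\item Two realisations of $\tp(a/\acl B)$ are at distance at most $2w(a/B)$, since they have a common independent copy.
  Hence $w(a/C) \leq 2w(a/B)$ when $B \subseteq C$.
\item If $a \ind[B] C$, then $w(a/BC) = w(a/B)$.
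\item We have $|w(a/B) - w(b/B)| \leq 2d(a,b)$, and the width of a finite tuple is the maximum of the widths of its coordinates.
\end{enumerate}

Fix a non-principal ultrafilter on $\bN$, to which ``almost all $k$'' and $\lim_k$ refer, and let $\fC^*$ be the ultrapower of $\fC$.
A sequence $(a_k)$ in one sort defines $a^* \in \fC^*$.
A sequence of sets $(B_k)$ defines $B^* = \{b^* : b_k \in B_k\}$.
Since $\fC^*$ is a model of $T$, it is algebraically closed, and whatever we prove about forking in $T$ applies in it.

\begin{lem}
  \label{lem:Ultra}
  Let $(a_k)$ be a sequence in one sort, and let $B_k \subseteq C_k$ be closed.
  \begin{enumerate}
  \item The element $\Cb(a^*/B^*)$ is the class of the sequence $\Cb(a_k/B_k)$.
  \item If $a_k \ind[B_k] C_k$ for all $k$, then $a^* \ind[B^*] C^*$.
  \item We have $w(a^*/B^*) = \lim_k w(a_k/B_k)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $q_k$ be the global non-forking extension of $\tp(a_k/B_k)$, and $c_k = \Cb(q_k)$.
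  The ultraproduct of the $q_k$ is a type over $\fC^*$ that extends $\tp(a^*/B^*)$, and by uniform definability its canonical base is $c^* \in B^*$.
  Thus $\tp(a^*/B^*)$ is stationary, with canonical base $c^*$.
  The second item follows.
  Together, they show that if $a'_k$ is an independent copy of $a_k$ over $B_k$, then $(a')^*$ is one of $a^*$ over $B^*$, whence the third.
\end{proof}

\begin{lem}
  \label{lem:Martingale}
  If $B_0 \supseteq B_1 \supseteq \cdots$ are closed, then $\Cb(a/B_n)$ converges.
\end{lem}
\begin{proof}
  If not, then passing to a sub-sequence we may assume that consecutive terms are at distance at least $\eta > 0$.
  For $\nu = (n_k)$ in the ultrapower of $\bN$, let $B_\nu$ be the ultraproduct of the $B_{n_k}$.
  By Lemma~\ref{lem:Ultra}, $a$ forks with $B_\nu$ over $B_{\nu+1}$.
  The ultrapower of $\bN$ contains a strictly decreasing sequence of length $\omega_1$, contradicting local character.
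\end{proof}

\section{Algebraically minimal sorts}
\label{sec:Minimal}

\begin{dfn}
  \label{dfn:Minimal}
  A non-compact sort $X$ is \emph{algebraically minimal} if the following hold for every parameter set $B$ and all $a,b \in X \setminus \acl B$.
  \begin{itemize}
  \item \emph{Uniqueness:} $\tp(b/\acl B)$ is realised in $\acl(Ba)$.
  \item \emph{Exchange:} if $b \in \acl(Ba)$, then $a \in \acl(Bb)$.
  \end{itemize}
  It has \emph{rank one} if an element $a \in X$ can only fork with $C$ over $B$ when $a \in \acl(BC)$.
\end{dfn}

\begin{exm}
  A strongly minimal set, classical or in the sense of \cite{Hanson}, is algebraically minimal of rank one.

  The unit ball of an infinite-dimensional Hilbert space over $\bR$, $\bC$ or $\bH$ is algebraically minimal, and not of rank one.
  Indeed, let $B$ be closed and let $V$ be the closed span of the vectors in $B$.
  The weak limit of a Morley sequence in $\tp(a/B)$ belongs to $B$, and is the projection of $a$ to $V$.
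  Hence every tuple of vectors is independent from $B$ over $V$, and both conditions reduce to linear algebra.
  The same goes for the unit sphere and the projective space.
\end{exm}

\begin{rmk}
  \label{rmk:Stable}
  Definition~\ref{dfn:Minimal} makes sense in any theory, and when $X$ is the home sort it implies $\aleph_0$-stability.
  Indeed, let $M_0 \prec M_1 \prec \cdots$ be a strictly increasing chain of separable models.
  By uniqueness, $M_{i+1}$ realises every $1$-type over $M_i$, so $M_n$ realises every $n$-type over $M_0$.
\end{rmk}

From now on $X$ is algebraically minimal, and $p$ is a fixed non-algebraic type in $X$ over $\acl(\emptyset)$.
An element is \emph{generic} over $B$ if it realises $p$ and is independent from $B$.
A \emph{frame} over $B$ is a sequence in which each term is generic over $B$ and the preceding terms, and an \emph{$n$-frame} is one of length $n$.
All $n$-frames over $B$ have the same type over $\acl B$.

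\begin{lem}
  \label{lem:GramSchmidt}
  \begin{enumerate}
  \item Every finite or countable sequence in $X$ is interalgebraic over $B$ with a frame over $B$ that is no longer than itself.
    If the sequence starts with a frame, we may keep that part.
  \item If $\bar a \in X^n$, then $\acl(B\bar a)$ contains no $(n+1)$-frame over $B$.
  \item If $a \vDash p$ and $E \subsetneq \acl(a)$ is closed, then $E = \acl(\emptyset)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By uniqueness and exchange, every $a \in X \setminus \acl B$ is interalgebraic over $B$ with a generic.
  The first item follows by induction, and the second is Steinitz's lemma.
  For the third, $a \notin E$, so some $z \in \acl(Ea) = \acl(a)$ is generic over $E$.
  By exchange $E \subseteq \acl(z)$, so $E$ is independent from itself.
\end{proof}

The next lemma says that an element that looks almost generic is close to a generic.

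\begin{lem}
  \label{lem:AlmostGeneric}
  For every $\varepsilon > 0$ there exists $\delta > 0$ such that, if $a \in X$ and $d\bigl(\Cb(a/B),\Cb(p)\bigr) < \delta$, then $a$ is within $\varepsilon$ of a generic over $B$.
\end{lem}
\begin{proof}
  Let $Z$ be the set of global types in $X$, with the complete distance $\rho(q,q') = d(\Cb q,\Cb q')$.
  The usual distance $d$ between types is lower semi-continuous for the logic topology, and hence for $\rho$.

  We claim that every non-empty $\rho$-open set contains one of $d$-diameter at most $\varepsilon$.
  Otherwise, by lower semi-continuity, we can build a Cantor scheme of closed $\rho$-balls, with radii tending to zero, such that types in sibling balls are at $d$-distance greater than $\varepsilon$.
  Let $M$ be a separable model containing the canonical bases of the centres.
  The continuum many limit types are definable over $M$.
  Their distances do not change upon restriction to $M$, since the type of a pair over $M$ has a non-forking extension.
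  This contradicts $\aleph_0$-stability.

  By Baire's theorem, the identity $(Z,\rho) \to (Z,d)$ is continuous on a dense set of points.
  The realised types form a proper $\rho$-closed subset, so it is continuous at some non-algebraic $q$.
  It remains to transfer this from $q$ to $p$.

  Let $B_k$ be closed and $\Cb(a_k/B_k) \to \Cb(p)$, so $a^*$ is generic over $B^*$.
  We need to show that almost all $a_k$ are within $\varepsilon$ of a generic over $B_k$.
  Passing to non-forking extensions, we may assume that each $B_k$ contains $A = \acl(\Cb q)$.
  There is a realisation $b^*$ of $q{\restriction}A$ that is interalgebraic with $a^*$ over $A$.
  Then $b^* \ind[A] B^*$, so $\lim_k \Cb(b_k/B_k) = \Cb(q)$.
  By continuity at $q$, we may choose the representatives so that $b_k \vDash q{\restriction}B_k$.

  Let $K$ be the compact set of conjugates of $a^*$ over $Ab^*$, and let the finite tuple $t$ enumerate an $\varepsilon/2$-dense subset of $K$.
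  Choose $t_k$ such that $t_kb_k \equiv_A tb^*$.
  Each coordinate of $t_k$ is generic over $A$ and algebraic over $Ab_k$, hence generic over $B_k$.
  On the other hand, $t^*$ is conjugate to $t$ over $Ab^*$, so one of its coordinates is within $\varepsilon/2$ of $a^*$.
\end{proof}

\section{Equicontinuity of algebraic closure}
\label{sec:Equicontinuity}

Each element of $\acl(B\bar a)$ varies continuously with $\bar a$, with a modulus of its own.
We are going to show that when $\bar a$ is a frame, one modulus serves for all of them.
The first step is that a small move of $\bar a$ cannot bring a generic element close to its algebraic closure.

\begin{lem}
  \label{lem:NoCapture}
  For each $n$ there exists $\delta_n > 0$ such that, if $\bar a$ and $\bar b$ are $n$-frames over $B$, $d(\bar a,\bar b) < \delta_n$, and $z$ is generic over $B\bar b$, then $w(z/B\bar a) \geq \delta_n$.
\end{lem}
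\begin{proof}
  Assume not, and let $(B_k,\bar a_k,\bar b_k,z_k)$ be a counter-example for $2^{-k}$.
  Let $B = \bigcup B_k$.
  Moving $\bar a_k\bar b_kz_k$ over $\acl B_k$ so that it is independent from $B$ over $B_k$, we may assume that $B_k = B$.
  Since $(n+1)$-frames over $B$ are all conjugate, we obtain:
  \begin{quote}
    for every $(n+1)$-frame $\bar bz$ over $B$ there are $n$-frames $\bar a_k$ over $B$ such that $\bar a_k \to \bar b$ and $w(z/B\bar a_k) \to 0$.
  \end{quote}
  Let $\Omega$ be the complete metric space of $n$-frames over $B$.
  For $y \in X$ and $\varepsilon > 0$, let $\Omega_{y,\varepsilon} = \{\bar a \in \Omega : w(y/B\bar a) < \varepsilon\}$.

  This set is dense.
  Indeed, given $\bar b \in \Omega$, there is $z$ generic over $B\bar b$ such that $y \in \acl(B\bar bz)$.
  Take $\bar a_k$ as above and let $F_k = \acl(B\bar a_k)$.
  Then $\acl(F^*)$ contains $B$, $\bar b$ and $z$, and therefore $y$, so $\lim_k w(y/B\bar a_k) = 0$.

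  Moreover, $\Omega_{y,\varepsilon}$ lies in the interior of $\Omega_{y,3\varepsilon}$.
  Indeed, for any sequence $\bar a_k \to \bar a$, with $F_k$ defined in the same way, we have $\lim_k w(y/B\bar a_k) = w(y/F^*) \leq 2w(y/B\bar a)$.

  Consequently, $y \in \acl(B\bar a)$ for co-meagre many $\bar a \in \Omega$.
  Applying this to each coordinate of an $(n+1)$-frame over $B$ contradicts Lemma~\ref{lem:GramSchmidt}.
\end{proof}

\begin{prp}
  \label{prp:Rigidity}
  Let $\bar a_k$ be an $n$-frame over $B_k$, let $F_k = \acl(B_k\bar a_k)$, and let $C_k \supseteq B_k$ be closed.
  Assume that some $y \in X \cap F^*$ does not belong to $\acl(C^*)$.
  Then there exist closed sets $N_k \supseteq B_k$ such that
  \begin{gather*}
    F^* \cap \acl(C^*) \subseteq N^*, \qquad w(\bar a^*/N^*) \geq \delta_n.
  \end{gather*}
\end{prp}
\begin{proof}
  View $F_k^0 = F_k$ as an enumerated tuple, and let $F_k^1$ be an independent copy of it over $C_k$.
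  Continue by choosing $F_k^{m+1}$ such that
  \begin{gather*}
    F_k^mF_k^{m+1} \equiv F_k^0F_k^1, \qquad F_k^{m+1} \ind[F_k^m] F_k^{<m}.
  \end{gather*}
  By transitivity, $F_k^{\leq m} \ind[F_k^m] F_k^{\geq m}$.
  The type of $F_k^0F_k^1$ is symmetric, so by stationarity the type of a finite segment of the chain, read in either direction, only depends on its length.
  In particular:
  \begin{gather}
    \label{eq:Reflection}
    \text{for $j \leq m$, $F_k^{2m-j}$ is an independent copy of $F_k^j$ over $F_k^m$.}
  \end{gather}
  The set $B_k$ is fixed along the chain, so the copy $\bar a_k^m$ of $\bar a_k$ in $F_k^m$ is a frame over $B_k$.

  Let $F^m$ be the ultraproduct of the $F_k^m$, and let $E = \bigcap_m \acl(F^m)$.
  The successive copies of an element $e \in F^0 = F^*$ are at distance $w(e/C^*)$, so $F^* \cap \acl(C^*) \subseteq F^m$ for all $m$.
  On the other hand, $y \ind[C^*] F^1$, so $y \notin E$.
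  Hence there is $z \in \acl(Ey) \subseteq \acl(F^0)$ that is generic over $E$.

  Let $c_m = \Cb(z/F^m)$, which belongs to $F^m$.
  By Lemma~\ref{lem:Ultra} we have $c_m = \Cb(z/F^{\geq m})$, so by Lemma~\ref{lem:Martingale} the sequence $(c_m)$ has a limit $c$.
  For fixed $j$, it follows from \eqref{eq:Reflection} that
  \begin{gather*}
    w(c_m/F^j) = w(c_m/F^{2m-j}) \leq 2d(c_m,c_{2m-j}) \longrightarrow 0.
  \end{gather*}
  Therefore $c \in E$.
  The type with canonical base $c_m$ extends $\tp(z/E)$ for every $m$, hence so does the type with canonical base $c$.
  We conclude that $c = \Cb(z/E) = \Cb(p)$.

  Let $z$ be represented by $(z_k)$, and fix $m$ large.
  By Lemmas \ref{lem:Ultra} and \ref{lem:AlmostGeneric}, for almost all $k$ we have $w(z_k/F_k) < \delta_n/3$, and there is $z_k'$ generic over $F_k^{2m}$ within $\delta_n/3$ of $z_k$.
  Then $w(z_k'/B_k\bar a_k) < \delta_n$.
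  By \eqref{eq:Reflection} and Lemma~\ref{lem:NoCapture},
  \begin{gather*}
    w(\bar a_k/F_k^m) = d(\bar a_k,\bar a_k^{2m}) \geq \delta_n.
  \end{gather*}
  Thus $N_k = F_k^m$ will do.
\end{proof}

\begin{cor}
  \label{cor:Equicontinuity}
  For every $n$ and $\varepsilon > 0$ there exists $\Delta_n(\varepsilon) > 0$ such that, whenever $\bar a$ is an $n$-frame over $B$, $y \in X \cap \acl(B\bar a)$ and $C \supseteq B$:
  \begin{gather*}
    w(\bar a/C) < \Delta_n(\varepsilon) \quad \Longrightarrow \quad w(y/C) < \varepsilon.
  \end{gather*}
\end{cor}
\begin{proof}
  A sequence of counter-examples would satisfy $\bar a^* \in \acl(C^*)$ and $y^* \notin \acl(C^*)$.
  Proposition~\ref{prp:Rigidity} would then give $\bar a^* \in N^*$ and $w(\bar a^*/N^*) > 0$.
\end{proof}

\section{Triviality of forking}
\label{sec:Trivial}

In this section we assume that $X$ does \emph{not} have rank one.
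This supplies us with small perturbations.

\begin{lem}
  \label{lem:Small}
  \begin{enumerate}
  \item If $u$ is generic over $B$, then there is an element $m$ such that $u$ forks with $m$ over $B$ and $u \notin \acl(Bm)$.
  \item If $x \vDash p$ and $\varepsilon > 0$, then there is a set $C$ such that $0 < w(x/C) < \varepsilon$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Some $a \in X \setminus \acl(C)$ forks with $C$ over some $B_0 \subseteq C$.
  We may replace $a$ with a generic over $B_0$ that is interalgebraic with it over $B_0$.
  Then $a$ forks with $m = \Cb(a/C)$ over $\emptyset$, and $a \notin \acl(m)$.
  A conjugate of $(a,m)$ that is independent from $B$ gives the first item.

  Assume that the second fails, so $w(x/C) \geq \varepsilon$ whenever $x \notin \acl C$.
  We construct an increasing chain $(C_\alpha : \alpha < \omega_1)$ such that $x \notin \acl C_\alpha$ and $x$ forks at every step, contradicting local character.
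  At a successor step, apply the first item to a generic over $C_\alpha$ that is interalgebraic with $x$ over $C_\alpha$.
  At a limit step take the union.
  If $x$ were algebraic over it, then by Lemma~\ref{lem:Ultra} its width over some earlier $C_\alpha$ would be less than $\varepsilon$.
\end{proof}

By the first item, our hypotheses are preserved when we name countably many parameters.
The following is the heart of the argument.

\begin{prp}
  \label{prp:NoTranslation}
  Let $x \vDash p$, and let $Y$ and $Y'$ be $n$-frames over $x$ that are interalgebraic over $x$.
  Then $Y' \subseteq \acl(Y)$.
\end{prp}
\begin{proof}
  Assume that some coordinate $a$ of $Y'$ is not in $\acl(Y)$.
  By exchange, $x \in \acl(Ya)$.
  Write $V \xrightarrow{u} V'$ when $VuV' \equiv YxY'$, and think of this as translation by $u$.
  Each of $V$, $u$ and $V'$ is then algebraic over the other two.
  If $V$ is an $n$-frame over a set $D$, and $u \in D$ realises $p$, then such a $V'$ exists, and every such $V'$ is again a frame over $D$.
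  We are going to construct a long sequence of independent translations whose total effect is small, and show that this is impossible.
  Let
  \begin{gather*}
    \varepsilon_1 = \Delta_n(\delta_n/2)/3, \qquad
    \varepsilon_2 = \min\bigl(\Delta_n(\varepsilon_1)/2,\ \delta_n/5\bigr).
  \end{gather*}

  \emph{Step 1: one perturbation.}
  Choose $C_0$ such that $0 < w(x/C_0) < \Delta_1(\varepsilon_2)$.
  Let $x'$ be an independent copy of $x$ over $C_0$, and $C = \acl(C_0xx')$.
  We may assume that $Y$, and hence $Y'$, is a frame over $C$.
  By Lemma~\ref{lem:Small} there is $m \ind CY$ over which $p$ has a non-algebraic forking extension.
  This extension has a realisation $u$ that is interalgebraic with $a$ over $m$.
  Let $\beta = (Y,m)$.
  Since $am \ind C$, we have:
  \begin{gather}
    \label{eq:Copy}
    \beta \ind C, \qquad um \ind C, \qquad \acl(\beta u) = \acl(\beta x), \qquad \text{$u$ forks with $m$.}
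  \end{gather}

  \emph{Step 2: many perturbations.}
  Let $(\beta_iu_i : i \geq 1)$ be independent realisations of $\tp(\beta u/C)$, where $\beta_i = (Y_i,m_i)$.
  Let $D = \acl(C\beta_1\beta_2\ldots)$, let $V_0$ be an $n$-frame over $D$, and let $G = \{V_0,\beta_1,\beta_2,\ldots\}$.
  Then $G \ind C$.
  Therefore $x$ is generic over $G$, and $x'$ is an independent copy of $x$ over $C_0G$.
  Let $\sigma$ be an automorphism over $\acl(C_0G)$ that sends $x$ to $x'$.
  It sends every tuple in $\acl(Gx)$ to an independent copy over $C_0G$.
  Let $u_i' = \sigma u_i$, so $u_i,u_i' \in \acl(C\beta_i)$.

  The pair $x'u_i'$ is also an independent copy of $xu_i$ over $C_0\beta_i$.
  Hence the type of $u_iu_i'$ over $C_0xx'$ does not depend on $i$, and neither does $\eta = w(u_i'/Cu_i)$.
  We claim that $\eta > 0$.

  Indeed, assume that $u_i' \in \acl(Cu_i)$.
  There is an automorphism over $\acl(C_0G)$ that exchanges $xu_i$ and $x'u_i'$, and it preserves $C$.
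  Therefore $\acl(Cu_i) = \acl(Cu_i')$, and by \eqref{eq:Copy} both $u_im_i$ and $u_i'm_i$ are independent from $C$.
  It follows that
  \begin{gather*}
    \Cb(m_i/u_i) = \Cb(m_i/Cu_i) = \Cb(m_i/u_i') \in \acl(u_i) \cap \acl(u_i').
  \end{gather*}
  Now $u_i \notin \acl(u_i')$, since otherwise $x \in \acl(Gx')$.
  By Lemma~\ref{lem:GramSchmidt}, the intersection is $\acl(\emptyset)$.
  Thus $m_i \ind u_i$, contradicting \eqref{eq:Copy} and proving the claim.

  Let $A = \acl(Cu_1u_2\ldots) \subseteq D$.
  The frame $V_0$ and the pairs $u_iu_i'$ are independent over $C$, so:
  \begin{gather}
    \label{eq:Steps}
    \text{$V_0,u_1',u_2',\ldots$ are independent over $A$, and $w(u_i'/A) = \eta$.}
  \end{gather}

  \emph{Step 3: their total effect is small.}
  Choose $V_k$ such that $V_{k-1} \xrightarrow{u_k} V_k$, and let $W_k = \sigma V_k$.
  Then $W_0 = V_0$ and $W_{k-1} \xrightarrow{u_k'} W_k$.
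  All the $V_k$ and $W_k$ are frames over $D$, hence over $A$, and $\acl(AV_k) = \acl(AV_0)$.

  We have $V_k \subseteq \acl(Gx)$ and $w(x/C_0G) < \Delta_1(\varepsilon_2)$.
  By Corollary~\ref{cor:Equicontinuity}, for every $k$,
  \begin{gather}
    \label{eq:Close}
    d(V_k,W_k) = w(V_k/C_0G) < \varepsilon_2.
  \end{gather}
  Let $F_k = \acl(AW_k)$.
  Then $w(V_k/F_k) < 2\varepsilon_2 \leq \Delta_n(\varepsilon_1)$, and the same corollary, applied to the frame $V_k$ over $A$, yields $w(V_0/F_k) < \varepsilon_1$.

  \emph{Step 4: the contradiction.}
  By \eqref{eq:Steps}, $\Cb(V_0/F_k) = \Cb(V_0/F_ku'_{>k})$, and the sets $\acl(F_ku'_{>k})$ decrease.
  By Lemma~\ref{lem:Martingale}, these canonical bases converge to some $c$.
  Let $C_k = F_{k-1}$ for $k \geq 1$.
  Then $c \in F^* \cap C^*$ and $c = \Cb(V_0/F^*)$, so
  \begin{gather*}
    w(V_0/c) = w(V_0/F^*) \leq \varepsilon_1.
  \end{gather*}
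  By \eqref{eq:Steps} again, $w(u_k'/C_k) = \eta$, so $(u')^* \notin \acl(C^*)$.
  But the type of $W_{k-1}u_k'W_k$ is constant, so $(u')^* \in \acl(C^*W^*)$.
  Hence some coordinate of $W^*$ is not in $\acl(C^*)$.

  Proposition~\ref{prp:Rigidity}, applied to the frames $W_k$ over $A$, now provides closed sets $N_k \supseteq A$ such that $c \in N^*$ and $w(W^*/N^*) \geq \delta_n$.
  Since $w(V_0/N^*) \leq 2\varepsilon_1$, for almost all $k$ we have $w(V_0/N_k) < \Delta_n(\delta_n/2)$, and therefore $w(V_k/N_k) < \delta_n/2$.
  By \eqref{eq:Close}, $w(W^*/N^*) \leq \delta_n/2 + 2\varepsilon_2 < \delta_n$, which is absurd.
\end{proof}

\begin{thm}
  \label{thm:Trivial}
  Let $S \subseteq X$, and let $B$ be finite.
  If $a \ind[B] C$ for every $a \in S$, then $S \ind[B] C$.
\end{thm}
\begin{proof}
  Consider first $S = \{a,b\}$, and assume that $ab$ forks with $C \supseteq B$ over $B$.
  Then neither $a$ nor $b$ is in $\acl B$, and we may replace each with an interalgebraic generic over $B$.
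  Let $J$ be a Morley sequence in $\tp(ab/\acl C)$, independent from $ab$ over $C$.
  Each of $a$ and $b$ is generic over $BJ$.
  Since $\Cb(ab/C)$ is definable over $J$, the pair $ab$ forks with $J$ over $B$.

  By Lemma~\ref{lem:GramSchmidt} we may replace $J$ with a frame $(x_i)$ over $B$.
  Let $i$ be least such that $ab$ forks with $x_{\leq i}$ over $B$, and name $Bx_{<i}$ in the language.
  Then $a$ and $b$ are generic over $x = x_i$, and $ab$ forks with $x$.
  Complete $a$ to a frame $Y$ over $x$, and $b$ to a frame $Y'$ over $x$, such that $\acl(xY) = \acl(xY') = \acl(xab)$.
  The two frames have the same length.
  By Proposition~\ref{prp:NoTranslation}, $a,b \in \acl(Y)$, so $ab \ind x$, a contradiction.

  For finite $S$, fix $a \in S$.
  By the previous case, $b \ind[Ba] C$ for every $b \in S$, and we conclude by induction.
  The general case follows by finite character.
\end{proof}

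\section{Reconstructing a Hilbert space}
\label{sec:Hilbert}

We continue to assume that $X$ does not have rank one, and let $P$ be the set of realisations of $p$ in $\fC$.
A \emph{point} is a set of the form $\pi(a) = \acl(a)$, where $a \in P$.
Two points are \emph{orthogonal} if they are independent.
A \emph{flat} is the set of all points contained in $\acl(S)$, for some $S \subseteq P$.
It is a \emph{line} if $S$ can be taken to be a $2$-frame.
(When $S$ is large, forking over it is computed in an elementary extension of $\fC$.)

We require the following combination of the representation theorem for orthomodular lattices \cite[Theorem~4.1]{Holland} with the theorems of Sol\`er \cite{Soler} and Mayet \cite{Mayet}; see also \cite{AVS}.

\begin{fct}
  \label{fct:Soler}
  Let $L$ be a complete, irreducible, atomistic, orthomodular lattice with the covering property, containing infinitely many pairwise orthogonal atoms.
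  Assume that for any orthogonal atoms $x$ and $y$, some ortholattice automorphism sends $x$ to $y$ and fixes every atom of some line.
  Then $L$ is isomorphic to the ortholattice of closed subspaces of a Hilbert space over $\bR$, $\bC$ or $\bH$.
\end{fct}

\begin{lem}
  \label{lem:Lattice}
  The lattice of flats, equipped with $F \mapsto F^\perp$, satisfies the hypotheses of Fact~\ref{fct:Soler}.
\end{lem}
\begin{proof}
  The lattice is complete and atomistic, and the covering property is exchange.
  By Theorem~\ref{thm:Trivial}, the set $F^\perp$ of points orthogonal to every point of $F$ is a flat.

  Let $x$ be a point outside a flat $F$.
  By uniqueness, the flat $F \vee x$ contains a point $z \in F^\perp$.
  It is not orthogonal to $x$, or else by Theorem~\ref{thm:Trivial} it would be independent from $F \vee x$, and so from itself.
  Thus $F^{\perp\perp} = F$.
  We have also shown that $F' \cap F^\perp \neq \emptyset$ whenever $F \subsetneq F'$, which is orthomodularity.

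  For irreducibility it suffices that every line have at least three points.
  Let $(u_i)$ be a Morley sequence in a non-algebraic forking extension of $p$ to a closed set.
  The canonical base of this extension is definable over $u_{>0}$, so $u_0$ forks with $u_{>0}$, and by Theorem~\ref{thm:Trivial} with some $u_i$.
  The points $\pi(u_0)$ and $\pi(u_i)$ are distinct, and their line contains a third point, orthogonal to $\pi(u_0)$.
  All lines are conjugate.

  Finally, if $a,b \in P$ are independent, extend them to an infinite frame $(a,b,e,e',\ldots)$.
  Some automorphism of $\fC$ exchanges $a$ and $b$ and fixes $\acl(ee')$.
\end{proof}

We may therefore identify the set of points with the projective space $\bP(H)$, where $H$ is a Hilbert space over $\bF \in \{\bR,\bC,\bH\}$.
For $a,b \in P$, let $\tau(a,b) = |\langle \xi,\zeta \rangle|$, where $\xi$ and $\zeta$ are unit vectors representing $\pi(a)$ and $\pi(b)$.
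By Wigner's theorem (see \cite[Chapter~IV]{Varadarajan}), every automorphism of the ortholattice preserves this quantity, so $\tau(a,b)$ only depends on $\tp(ab)$.
It remains to relate $\tau$ to the metric and to the logic.

Fix $n \geq 4$, and let $P_n$ be the set of realisations of $p$ in the algebraic closure of some $n$-frame.
This is a Polish space, and $\pi(P_n)$ is a copy of $\bP(\bF^n)$.
The elementary permutations of $P_n$ form a closed group of isometries, and thus a Polish group $K_n$.
It acts transitively on $P_n$ by Lemma~\ref{lem:GramSchmidt}.
Since it preserves $\tau$, we have a homomorphism $\theta$ from $K_n$ to the isometry group of $\bP(\bF^n)$.

\begin{lem}
  \label{lem:Continuous}
  The homomorphism $\theta$ is continuous, and $\pi\colon P_n \to \bP(\bF^n)$ is continuous and open.
  Moreover, if $e,z_k \in P$ and $\lim_k w(z_k/e) = 0$, then $\lim_k \tau(z_k,e) = 1$.
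\end{lem}
\begin{proof}
  Fix $e \in P_n$.
  For $a,b \in P_n$, write $a \to b$ if $b \in \acl(az)$ for some $z \in P_n$ that is orthogonal to both $a$ and $e$.
  Orthogonality is a closed relation, and $b \in \acl(az)$ means that there exist $z_3,\ldots,z_n \in P_n$, orthogonal to one another and to $a$, $z$ and $b$.
  Therefore the relation $\to$ is analytic, and so is its transitive closure.
  If $a \to b$, then $\tau(b,e) = \tau(b,a)\tau(a,e) \leq \tau(a,e)$.

  Conversely, we claim that if $0 < \tau(b,e) < \tau(a,e) < 1$, then $b$ is reached from $a$ in finitely many steps.
  Let $\xi_0$ be a unit vector representing $\pi(e)$, and represent the points that are not orthogonal to it as $\xi_0 + \xi$, where $\xi \perp \xi_0$.
  A step adds to $\xi$ any vector orthogonal to $\xi_0$ and $\xi$, and we need to go from $\xi \neq 0$ to a longer vector $\xi'$.
  Choose $\zeta \neq 0$ orthogonal to $\xi_0$, $\xi$ and $\xi'$.
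  Turn from the direction of $\xi$ to that of $\zeta$ within their real span, and then likewise from $\zeta$ to $\xi'$.
  A step that turns by an angle $\alpha$ multiplies the length by $1/\cos\alpha$.
  By subdividing the two right angles suitably, we can make the product of these factors equal to any number greater than one.
  This proves the claim.

  For $0 < s \leq 1$, choose $a_j \in P_n$ such that $\tau(a_j,e)$ increases strictly to $s$.
  The set $\{b \in P_n : \tau(b,e) < s\}$ consists of the elements orthogonal to $e$ and those reached from some $a_j$, so it is analytic.
  Thus all the functions $g \mapsto \tau(ga,e)$ on $K_n$ are Baire measurable.
  Hence so is $\theta$, and it is continuous by \cite[Theorem~9.10]{Kechris}.
  By Effros's theorem \cite{Effros}, the orbit maps from $K_n$ onto $P_n$ and onto $\bP(\bF^n)$ are open, so $\pi$ is continuous and open.

  For the moreover part, let $z_k'$ be an independent copy of $z_k$ over $e$.
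  Every pair in $P$ is conjugate to one in $P_n$ with a prescribed first coordinate, so continuity of $\pi$ gives $\lim_k \tau(z_k,z_k') = 1$.
  The components of $\pi(z_k)$ and $\pi(z_k')$ orthogonal to $\pi(e)$ are independent over $e$, so they are orthogonal to one another.
  Hence $\tau(z_k,z_k') = \tau(z_k,e)^2$.
\end{proof}

\begin{lem}
  \label{lem:Compact}
  The space $P_n$ is compact.
\end{lem}
\begin{proof}
  Let us first show that the fibres of $\pi$ are compact.
  Let $a,b \in P_n$ be orthogonal, and let $\pi(r)$ be a third point on their line.
  Assume that $(b_k)$ is a sequence in the fibre of $b$ with no convergent sub-sequence, so $b^* \notin \fC$.
  Each $(a,b_k)$ is a frame, so there are $r_k$ such that $ab_kr_k \equiv abr$.
  The points $\pi(r_k)$ all lie on the same line, and we may assume that they converge to some $\pi(s)$.
  Then $\tau(s,b) = \tau(r,b) < 1$.
  Since $\pi$ is open, there are $s_k \to s$ with $\pi(s_k) = \pi(r_k)$.
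  By Corollary~\ref{cor:Equicontinuity}, $w(r_k/s) \to 0$.

  In $\fC^*$ we have $ab^*r^* \equiv abr$, and $b^*,r^* \notin \acl(ab)$, since $\acl(ab) \subseteq \fC$.
  The line through $b$ and $b^*$ and the line through $s$ and $r^*$ lie in the projective plane spanned by $a$, $b$ and $b^*$, so they meet.
  In other words, some $z^* \vDash p$ belongs to $\acl(bb^*) \cap \acl(sr^*)$.
  By Lemma~\ref{lem:Ultra}, for any choice of representatives,
  \begin{gather*}
    \lim_k w(z_k/b) = \lim_k w(z_k/s) = 0.
  \end{gather*}
  Both $b$ and $b^*$ are generic over the ultrapower of $\acl(\emptyset)$, and by Theorem~\ref{thm:Trivial} so is $z^*$.
  By Lemma~\ref{lem:AlmostGeneric}, we may therefore take $z_k \in P$.
  By Lemma~\ref{lem:Continuous}, $\pi(z_k)$ tends both to $\pi(b)$ and to $\pi(s)$, a contradiction.

  Now let $(a_k)$ be any sequence in $P_n$.
  We may assume that $\pi(a_k)$ converges to some $\pi(a)$.
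  Since orbit maps are open, there are $g_k \to 1$ in $K_n$ such that $g_k^{-1}a_k$ lies in the fibre of $a$.
  This fibre being compact, $(a_k)$ has a convergent sub-sequence.
\end{proof}

We can now drop the assumption on the rank and state our result.

\begin{thm}
  \label{thm:Main}
  Let $X$ be an algebraically minimal sort of an $\aleph_0$-stable theory, and let $P$ be the set of realisations of a non-algebraic type in $X$ over $\acl(\emptyset)$.
  Then either $X$ has rank one, or else there exist an infinite-dimensional Hilbert space $H$ over $\bR$, $\bC$ or $\bH$, and a surjection $\pi\colon P \to \bP(H)$ with compact fibres, such that:
  \begin{enumerate}
  \item For $a \in P$ and $A \subseteq P$, we have $a \in \acl A$ if and only if $\pi(a)$ lies in the closed span of $\pi(A)$, and $a \ind A$ if and only if $\pi(a)$ is orthogonal to $\pi(A)$.
  \item The function $|\langle \pi(a),\pi(b) \rangle|$ is the restriction to $P^2$ of a formula over $\acl(\emptyset)$.
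  \item Any two finite tuples in $\bP(H)$ that are conjugate by a unitary operator are conjugate by an automorphism of $\fC$.
  \item For each $m$, the space of types of $m$-tuples in $P$ is metrically compact.
  \end{enumerate}
  The two cases are mutually exclusive.
\end{thm}
\begin{proof}
  Assume that $X$ does not have rank one, and let $H$ and $\pi$ be as above.
  The fibres are compact by Lemma~\ref{lem:Compact}, and the first item holds by Lemma~\ref{lem:Lattice} and Theorem~\ref{thm:Trivial}.

  By Lemma~\ref{lem:GramSchmidt}, every $m$-tuple in $P$ is conjugate to one in the compact set $P_n$, for $n \geq \max(m,4)$.
  This proves the fourth item.
  In particular, the map sending a pair in $P_n$ to its type is a quotient map onto the compact space of types of pairs in $P$.
  The function $\tau$ is continuous on $P_n^2$ and factors through this map.
  It is therefore a continuous function of the type, and extends to a formula by Tietze's theorem.

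  For the third item, we may assume that both tuples lie in $\pi(P_n)$, where $n$ is odd and exceeds both $7$ and their length.
  The group $K_n$ is compact, so $\theta(K_n)$ is a compact group of isometries, transitive on $\bP(\bF^n)$.
  Its identity component, lifted to the linear group and taken together with the scalars of modulus one, is transitive on the unit sphere.
  By the classification of compact groups acting transitively on spheres, due to Montgomery, Samelson and Borel (see \cite[7.13]{Besse}), and by our choice of $n$, the group $\theta(K_n)$ contains the image of $SO(n)$, $SU(n)$ or $Sp(n)$, as the case may be.
  This subgroup already sends one tuple to the other.

  Finally, in the second case two distinct, non-orthogonal points witness that the rank is not one.
\end{proof}

In particular, groups and fields can only occur on the rank one side.

\begin{cor}
  An algebraically minimal sort that carries a definable group law has rank one.
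\end{cor}
\begin{proof}
  Let $a$ and $b$ be independent realisations of generic types of the group \cite{BY10}.
  Then $a$, $b$ and $a \cdot b$ are non-algebraic and pairwise independent, so the conclusion of Theorem~\ref{thm:Trivial} fails.
\end{proof}

\begin{cor}
  \label{cor:Categorical}
  Let $T$ be any complete theory in a countable continuous language, whose home sort is algebraically minimal and realises a single type over $\acl(\emptyset)$.
  Then either $T$ is strongly minimal, or it is $\aleph_0$-categorical and its home sort is a cover of a projective Hilbert space as in Theorem~\ref{thm:Main}.
\end{cor}
\begin{proof}
  By Remark~\ref{rmk:Stable}, Theorem~\ref{thm:Main} applies, with $P = X$.
  In rank one, the only non-algebraic $1$-type over any set is the generic one.
  Otherwise all type spaces are metrically compact, and we conclude by the Ryll-Nardzewski theorem \cite[Theorem~12.10]{BBHU}.
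\end{proof}

In the second case of Corollary~\ref{cor:Categorical}, the results of \cite{BY22} show that $T$ has a universal Skolem sort, and that $\bG(T) \cong 2^\bN \times G \times 2^\bN$, where $G$ is the automorphism group of the separable model.

\section{Further questions}
\label{sec:Questions}

We have classified algebraically minimal sorts modulo those of rank one, but we have said nothing about where they are to be found.

\subsection*{Existence}

Imaginary sorts cannot be avoided.
For instance, in the unit ball of a $p$-adic Banach space, as considered in \cite{Hanson}, the strongly minimal set is the residue vector space.

\begin{qst}
  Does every inseparably categorical theory with non-compact models have an algebraically minimal sort, possibly after naming parameters?
\end{qst}

By Theorem~\ref{thm:Main}, a positive answer would show that each such theory contains either a sort of rank one or a projective Hilbert space.

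\subsection*{Exchange}

For a sort of a classical theory, exchange follows from uniqueness.
In continuous logic we have had to assume it, and it is essential to Lemma~\ref{lem:NoCapture}.

\begin{qst}
  Does uniqueness imply exchange in Definition~\ref{dfn:Minimal}?
\end{qst}

\subsection*{Automorphism groups}

A classical $\aleph_0$-categorical theory is $\aleph_0$-stable exactly when the Roelcke and Hilbert compactifications of its automorphism group agree \cite{BIT}.
This rests on the structure theory of strongly minimal sets.
A continuous version would also have to account for probability algebras and $L^p$ lattices, where an extension of a model can be divided indefinitely.

\begin{qst}
  Do the two compactifications agree for every $\aleph_0$-categorical, $\aleph_0$-stable continuous theory?
\end{qst}

\begin{thebibliography}{BBHU08}

\bibitem[AVS00]{AVS}
D.~Aerts and B.~Van Steirteghem, \emph{Quantum axiomatics and a theorem of M.~P.~Sol\`er}, Internat. J. Theoret. Phys. \textbf{39} (2000), 497--502.

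\bibitem[AZ86]{AZ}
G.~Ahlbrandt and M.~Ziegler, \emph{Quasi finitely axiomatizable totally categorical theories}, Ann. Pure Appl. Logic \textbf{30} (1986), 63--82.

\bibitem[BL71]{BL}
J.~T.~Baldwin and A.~H.~Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic \textbf{36} (1971), 79--96.

\bibitem[Ben05]{BY05}
I.~Ben Yaacov, \emph{Uncountable dense categoricity in cats}, J. Symbolic Logic \textbf{70} (2005), 829--860.

\bibitem[Ben10]{BY10}
I.~Ben Yaacov, \emph{Stability and stable groups in continuous logic}, J. Symbolic Logic \textbf{75} (2010), 1111--1136.

\bibitem[Ben22]{BY22}
I.~Ben Yaacov, \emph{Reconstruction of non-$\aleph_0$-categorical theories}, J. Symbolic Logic \textbf{87} (2022).

\bibitem[Ben23]{BY23}
I.~Ben Yaacov, \emph{Star sorts, Lelek fans, and the reconstruction of non-$\aleph_0$-categorical theories in continuous logic}, Model Theory \textbf{2} (2023).

\bibitem[BBHU08]{BBHU}
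I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. \textbf{350}, Cambridge University Press, 2008, 315--427.

\bibitem[BIT18]{BIT}
I.~Ben Yaacov, T.~Ibarluc\'ia and T.~Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209.

\bibitem[BT16]{BT}
I.~Ben Yaacov and T.~Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8267--8294.

\bibitem[BU10]{BU}
I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem[Bes87]{Besse}
A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Eff65]{Effros}
E.~G.~Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. \textbf{81} (1965), 38--55.

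\bibitem[Han20]{Hanson}
J.~Hanson, \emph{Strongly minimal sets and categoricity in continuous logic}, arXiv:2011.00610.

\bibitem[Hol95]{Holland}
S.~S.~Holland, Jr., \emph{Orthomodularity in infinite dimensions; a theorem of M.~Sol\`er}, Bull. Amer. Math. Soc. \textbf{32} (1995), 205--234.

\bibitem[Kec95]{Kechris}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[May98]{Mayet}
R.~Mayet, \emph{Some characterizations of the underlying division ring of a Hilbert lattice by automorphisms}, Internat. J. Theoret. Phys. \textbf{37} (1998), 109--114.

\bibitem[Pir76]{Piron}
C.~Piron, \emph{Foundations of quantum physics}, Benjamin, 1976.

\bibitem[SU11]{SU11}
S.~Shelah and A.~Usvyatsov, \emph{Model theoretic stability and categoricity for complete metric spaces}, Israel J. Math. \textbf{182} (2011), 157--198.

\bibitem[SU19]{SU19}
S.~Shelah and A.~Usvyatsov, \emph{Minimal stable types in Banach spaces}, Adv. Math. \textbf{355} (2019), 106738.

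\bibitem[Sol95]{Soler}
M.~P.~Sol\`er, \emph{Characterization of Hilbert spaces by orthomodular spaces}, Comm. Algebra \textbf{23} (1995), 219--243.

\bibitem[Var85]{Varadarajan}
V.~S.~Varadarajan, \emph{Geometry of quantum theory}, second edition, Springer, 1985.

\end{thebibliography}

\end{document}
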